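\documentclass{article}

\usepackage{fullpage}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\RR}{\mathbf R}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\FF}{\mathbf F}
\DeclareMathOperator{\sgn}{sgn}

\title{Convexity of the set of hypergraph degree sequences on few vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liu showed that the degree sequences of $k$-uniform hypergraphs on $n$ vertices do not form the intersection of a lattice and a convex polytope when $k\geq 3$ and $n\geq k+13$. With $j=\min(k,n-k)$, we prove the same conclusion when $j=3$ and $n\geq 14$, when $j=4$ and $n\geq 12$, and when $j\geq 5$ and $n\geq 11$. In the other direction, we prove that the degree sequences do form such an intersection for every $k$ when $n\leq 9$. This decides the question for all $(n,k)$ apart from seven pairs and their complements. We also show that convexity fails for nonuniform hypergraphs on $10$ or more vertices.
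\end{abstract}

\section{Introduction}

The \emph{degree sequence} of a graph or hypergraph records the number of edges containing each vertex. By work of Erd\H{o}s and Gallai~\cite{ErdosGallai} and Koren~\cite{Koren}, an integer vector is the degree sequence of a simple graph exactly when it has even sum and lies in the convex hull of all such sequences. Klivans and Reiner~\cite{KlivansReiner} asked whether the corresponding polytope for $k$-uniform hypergraphs on $n$ vertices can have \emph{holes}, that is, lattice points that are not degree sequences. They found by computer that there are none for $k=3$ and $n\leq 8$. Liu~\cite{Liu} proved that holes exist for $k\geq 3$ and $n\geq k+13$, and suggested that the constant $13$ might be lowered. To our knowledge this has remained the best bound.

Bach, Eisenbrand, and Pinchasi~\cite{BEP} studied the same question for hypergraphs with edges of all sizes. They constructed holes on $98$ or more vertices, reported computer experiments showing that there are none on at most $9$ vertices, and asked whether $98$ is minimal. The $k$-uniform polytope on $n$ vertices is isomorphic to a face of their polytope on $n+1$ vertices, so their experiments cover all $k$ when $n\leq 8$.

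The uniform problem is symmetric in $k$ and $n-k$, so put $j=\min(k,n-k)$. There are no holes for $j\leq 2$, and for $j\geq 3$ Liu's theorem gives holes whenever $n\geq 16$. We will show in Section 2 that holes exist whenever
\[
j=3 \text{ and } n\geq 14,\qquad j=4 \text{ and } n\geq 12,\qquad\text{or}\qquad j\geq 5 \text{ and } n\geq 11.
\]
In particular, Liu's constant $13$ can be replaced by $11$ for all $k\geq 3$, by $8$ for $k\geq 4$, and by $6$ for $k\geq 5$. We also obtain nonuniform holes on $10$ vertices, which is best possible according to the experiments in~\cite{BEP}.

We will show in Section 3, without a computer, that there are no holes for any $k$ when $n\leq 9$. This stops short of a complete classification. Of the $26$ pairs $(n,j)$ left open by the results above, the seven pairs
\[
(10,3),\ (11,3),\ (12,3),\ (13,3),\ (10,4),\ (11,4),\ (10,5)
\]
remain undecided. It does follow that the least number of vertices on which a uniform hole occurs is $10$ or $11$.

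\section{Hypergraph degree sequences}

Let $0<k<n$. A \emph{$k$-uniform hypergraph} $K$ on $[n]=\{1,\dots,n\}$ is a set of $k$-subsets of $[n]$, called \emph{hyperedges}. If $e_S\in\RR^n$ denotes the indicator vector of $S$, then the degree sequence of $K$ is $d(K)=\sum_{S\in K}e_S$. Put
\[
D(K)=\Big\{\sum_{S\in K}c_Se_S \mid 0\leq c_S\leq 1\Big\},\qquad D=D\Big(\binom{[n]}{k}\Big).
\]
Then $D$ is the convex hull of the degree sequences, and the lattice $L$ that they generate consists of the integer vectors with sum divisible by $k$. A \emph{hole} for $(n,k)$ is a point of $D\cap L$ that is not a degree sequence. The set of degree sequences is thus the intersection of a lattice and a convex polytope if and only if there is no hole.

Following Liu, we look for holes on faces of $D$. Given a weight vector $w\in\RR^n$, write $w(S)=w\cdot e_S$, and let $K^0$ and $K^+$ consist of the $k$-sets of zero and of positive weight.

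\begin{lemma}[{\cite{Liu}}]\label{face}
If $p\in D(K^0)\cap L$ is not the degree sequence of a subhypergraph of $K^0$, then $p+d(K^+)$ is a hole.
\end{lemma}

\begin{proof}
This point lies in $D\cap L$ and maximizes $w$ on $D$. A hypergraph realizing it would have to consist of $K^+$ together with a subhypergraph of $K^0$ with degree sequence $p$.
\end{proof}

\begin{lemma}\label{monotone}
If there is a hole for $(n,k)$, then there are holes for $(n,n-k)$, $(n+1,k)$, and $(n+1,k+1)$.
\end{lemma}

\begin{proof}
The invertible linear map $x\mapsto \frac1k(\sum_i x_i)e_{[n]}-x$ sends $e_S$ to $e_{[n]\setminus S}$. It therefore matches the polytopes, lattices, and degree sequences for $(n,k)$ and $(n,n-k)$. Appending a zero coordinate to a hole gives a hole for $(n+1,k)$. Complementing, appending a zero, and complementing again gives one for $(n+1,k+1)$.
\end{proof}

We now give three examples. In each, $p$ is half the sum of some hyperedges of $K^0$, as in Liu's tripartite example and in the construction of~\cite{BEP}.

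\begin{prop}\label{example3}
There is a hole for $(n,k)=(14,3)$.
\end{prop}

\begin{proof}
Take
\begin{align*}
w&=(2,2,-4,-4,8,-10,14,-22,5,5,5,11,11,11),\\
p&=(1,1,1,1,2,3,1,2,1,1,1,1,1,1).
\end{align*}
The entries of $p$ sum to $18$, so $p\in L$. Moreover,
\begin{multline*}
2p=e_{1,2,3}+e_{1,5,6}+e_{2,5,6}+e_{3,4,5}+e_{4,6,7}+e_{5,7,8}\\
+e_{6,9,10}+e_{6,9,11}+e_{6,10,11}+e_{8,12,13}+e_{8,12,14}+e_{8,13,14},
\end{multline*}
and each of these twelve triples has weight zero. Hence $p\in D(K^0)$.

A triple of weight zero contains either zero or two vertices of odd weight. It cannot contain both a vertex of weight $5$ and one of weight $11$, because no vertex has weight $-16$. So every member of $K^0$ meets $\{9,10,11\}$ in an even number of vertices. Since $p_9+p_{10}+p_{11}=3$, Lemma~\ref{face} applies.
\end{proof}

\begin{prop}\label{example4}
There is a hole for $(n,k)=(12,4)$.
\end{prop}

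\begin{proof}
Call the vertices $x_i,y_i,z_i$ for $i\in\ZZ/4\ZZ$. Let $(\xi_1,\dots,\xi_4)=(1,2,-1,-2)$ and $(\zeta_1,\dots,\zeta_4)=(0,-2,-2,4)$, so that $\zeta_i+\zeta_{i+1}=-2\xi_i$ for all $i$. For a large integer $M$, set
\[
w(x_i)=M^2+\xi_i,\qquad w(y_i)=-3M^2+\xi_i,\qquad w(z_i)=M^2+(-1)^iM+\zeta_i.
\]
Let $S$ be a $4$-set of weight zero. The coefficient of $M^2$ shows that $S$ contains exactly one $y_i$. The coefficient of $M$ shows that its other three vertices are either three $x$'s or have the form $x_h,z_l,z_{l+1}$. In the first case, since the $\xi$'s are distinct and sum to zero, the missing $x$ must be $x_i$. In the second case $\xi_i+\xi_h=2\xi_l$, which forces $i=h=l$. Hence $K^0$ consists of the eight sets
\[
A_i=\{y_i\}\cup\{x_h\mid h\neq i\},\qquad C_i=\{x_i,y_i,z_i,z_{i+1}\}.
\]

The point $p=\frac12d(K^0)$ equals $2$ at each $x_i$ and $1$ at each $y_i$ and $z_i$, so it lies in $D(K^0)\cap L$. Suppose a subhypergraph of $K^0$ realizes $p$. The degrees of the $z$'s force it to contain exactly two of the $C$'s, of the form $C_i$ and $C_{i+2}$. The degrees of the $y$'s then force it to contain $A_{i+1}$ and $A_{i+3}$. But now $x_i$ has degree at least $3$, a contradiction.
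\end{proof}

\begin{prop}\label{example5}
There is a hole for $(n,k)=(11,5)$.
\end{prop}

\begin{proof}
Take as vertices the integers in
\[
V=\{16,11,6,3,2,-4,-5,-10,-12,-13,-14\},
\]
with $w(v)=5v+2$. Then $K^0$ consists of the $5$-subsets of $V$ with sum $-2$. A $5$-subset with at most one positive element has sum at most $-15$, and one with at least four has sum at least $8$. The remaining cases are as follows.
\begin{itemize}
\item With two positive elements, the absolute values of the three negative elements must sum to one of $29,24,21,20,19,16,15,11,10,7$. The available sums up to $29$ are $19,21,22,23,26,27,27,28,28,29,29$, so there are four solutions.
\item With three positive elements, the absolute values of the two negative elements must sum to one of $35,32,31,27,26,23,22,21,18,13$. The available sums are $9,14,15,16,17,17,18,18,19$ and $22,\dots,27$, so there are six solutions.
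\end{itemize}
Thus $K^0$ consists of the ten sets
\[
\begin{array}{lll}
\{16,11,-4,-12,-13\}, & \{16,6,3,-13,-14\}, & \{11,6,3,-10,-12\},\\
\{16,11,-5,-10,-14\}, & \{16,6,2,-12,-14\}, & \{11,3,2,-4,-14\},\\
\{16,3,-4,-5,-12\},   & \{16,3,2,-10,-13\}, & \{11,3,2,-5,-13\},\\
\{11,6,-4,-5,-10\}.
\end{array}
\]
The point $p=\frac12d(K^0)$ equals $3$ at the vertices $16$, $11$, and $3$, and equals $2$ elsewhere, so it lies in $D(K^0)\cap L$. Each of the ten sets meets
\[
U=\{6,3,-4,-5,-10,-12\}
\]
in an even number of vertices, whereas $p\cdot e_U=13$. So Lemma~\ref{face} applies.
\end{proof}

These examples combine to give the main result.

\begin{thm}\label{main}
Let $j=\min(k,n-k)$. Suppose that $j=3$ and $n\geq 14$, or $j=4$ and $n\geq 12$, or $j\geq 5$ and $n\geq 11$. Then the set of degree sequences of $k$-uniform hypergraphs on $n$ vertices is not the intersection of a lattice and a convex polytope.
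\end{thm}

\begin{proof}
By Lemma~\ref{monotone}, the set of pairs $(k,n-k)$ admitting a hole is closed under interchanging the two entries and under increasing either one. By Propositions~\ref{example3}, \ref{example4}, and~\ref{example5}, it contains $(3,11)$, $(4,8)$, and $(5,6)$.
\end{proof}

The last example also has a nonuniform version with one vertex fewer.

\begin{cor}
For $n\geq 10$, the convex hull of the degree sequences of all hypergraphs on $n$ vertices, with hyperedges of any size, contains an integer point that is not a degree sequence.
\end{cor}

\begin{proof}
It suffices to treat $n=10$, since we may append zeros. Keep the notation of Proposition~\ref{example5}, and take $V\setminus\{16\}$ as the vertex set. On this set $16-v$ takes the values $5,10,13,14,20,21,26,28,29,30$. Any six of these sum to at least $83$, and no three or fewer sum to $82$. It follows that the sets $T$ with $\sum_{v\in T}(16-v)=82$ are exactly the ten sets $S\setminus\{16\}$ with $S\in K^0$.

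Fix one of them, $T_0$. Give $v$ weight $v-16$ if $v\in T_0$ and weight $16-v$ otherwise. The subsets of weight zero are then the ten symmetric differences $T\mathbin{\triangle}T_0$, all of which meet $U$ in an even number of vertices. Half the sum of their indicator vectors is the integer vector $p'$ with $p'_v=5-p_v$ for $v\in T_0$ and $p'_v=p_v$ otherwise. Since $|T_0\cap U|$ is even, $p'\cdot e_U$ is odd. The argument of Lemma~\ref{face} now gives the required point.
\end{proof}

\section{Hypergraphs on at most nine vertices}

We now show that there are no holes for $n\leq 9$. Until Theorem~\ref{nine}, we assume that $n=9$ and $k\in\{3,4\}$.

Call a set $B$ of hyperedges \emph{independent} if the vectors $e_S$ for $S\in B$ are linearly independent. For such $B$ and $y\in\RR^B$, put $r(y)=\sum_Sy_Se_S$ and $\sigma(y)=\sum_Sy_S$, and define the finite group
\[
G(B)=\{y\in\RR^B\mid r(y)\in L\}/\ZZ^B.
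\]
Its order is the index of the lattice generated by these $e_S$ in the intersection of $L$ with their span. Note that $r(y)\in L$ if and only if $r(y)\in\ZZ^n$ and $\sigma(y)\in\ZZ$.

A \emph{rounding} of a nonzero class in $G(B)$ is a representative $z$ such that $|z_S|<1$ for all $S$ and $r(z)=\pm e_T$ for some $k$-set $T$. Necessarily $T\notin B$. We call $B$ \emph{good} if some nonzero class has two distinct roundings that are not negatives of each other. To \emph{flip} a nonzero entry $z_S$ is to replace it by $z_S-\sgn(z_S)$, which does not change the class.

The first lemma lowers the index by exchanging generators. This device is familiar from the study of Hilbert bases (see, for instance, \cite{Sebo}), but here we must also respect the bounds $c_S\leq 1$.

\begin{lemma}\label{exchange}
If every independent set $B$ with $G(B)\neq 0$ is good, then there are no holes.
\end{lemma}

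\begin{proof}
Let $p\in D\cap L$. Write $p=\sum c_Se_S$ with $0\leq c_S\leq 1$ so that $B=\{S\mid 0<c_S<1\}$ is independent; any vertex of the polytope of solutions $c$ will do. Among all such expressions, choose one with $|G(B)|$ smallest. If $B$ is empty, then $p$ is a degree sequence.

Otherwise $c|_B$ represents a nonzero class, so $B$ is good. Two roundings of the same class satisfy $|z_S|+|z'_S|=1$ in any entry where they differ. After adjusting signs, we therefore have distinct $T,T'\notin B$ with $e_T=r(z)$ and $e_{T'}=r(z')$, where all entries of $z$ and $z'$ lie in $(-1,1)$ and $|z_S|+|z'_S|=1$ for some $S$.

Move $c_T$ continuously from its value in $\{0,1\}$ to the other value, adding a multiple of $z$ to $c|_B$ to keep $p$ fixed. Suppose that some $c_R$ with $R\in B$ reaches $0$ or $1$, possibly at the very end, and stop the first time this happens. Then $z_R\neq 0$, and the new fractional support lies in the independent set $(B\setminus\{R\})\cup\{T\}$. The group of this set has order $|z_R|\,|G(B)|<|G(B)|$, and it contains the group of each of its subsets. This contradicts our choice.

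So the move can be completed, and it produces another minimal expression with the same $B$. The same applies to $T'$, either before or after moving $c_T$. Hence, for suitable signs $\epsilon$ and $\epsilon'$, the four vectors
\[
c|_B,\qquad c|_B+\epsilon z,\qquad c|_B+\epsilon'z',\qquad c|_B+\epsilon z+\epsilon'z'
\]
all lie in $(0,1)^B$. This forces $|z_S|+|z'_S|<1$ for every $S$, a contradiction.
\end{proof}

Let $\nu(z)$ denote the sum of the absolute values of the negative entries of $z$.

\begin{lemma}\label{criteria}
Let $z$ represent a nonzero class in $G(B)$, with $|z_S|<1$ for all $S$. Then $B$ is good in each of the following cases:
\begin{enumerate}
\item[(a)] $r(z)=e_i-e_j$ for some vertices $i\neq j$;
\item[(b)] $\sigma(z)=1$ and $\nu(z)<1$;
\item[(c)] every entry of $z$ is positive and $\sigma(z)\leq 3$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $\sum_Sz_S\,e_S\cdot(e_i-e_j)=2$, and each term is less than $1$. So at least three terms are positive. Flipping the entry corresponding to any one of them gives a rounding.

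(b) Write $\nu=\nu(z)$. The coordinates of $r(z)$ are integers in $[-\nu,1+\nu]$, so $r(z)=e_T$ for some $k$-set $T\notin B$. Then $\sum_Sz_S|T\setminus S|=0$. If $|T\setminus S|\geq 2$ whenever $z_S>0$, this gives $2(1+\nu)\leq 4\nu$, which is false. So $|T\setminus S|=1$ for some $S$ with $z_S>0$, and flipping $z_S$ reduces to (a).

(c) Let $r=r(z)$ and $d=\sigma(z)$, so that $|B|>d$. Call a vertex \emph{active} if it lies in some but not all members of $B$. Active vertices exist and satisfy $0<r_i<d$, so $d\geq 2$. If $d=2$, flipping any one entry gives a rounding.

Suppose $d=3$. For $S\in B$, let $X_S$ be the set of vertices $i$ for which either $r_i=1$ and $i\in S$, or $r_i=2$ and $i\notin S$. For each active $i$, the $z_S$ with $i\in X_S$ sum to $1$. Flipping two entries $z_S$ and $z_{S'}$ gives a rounding exactly when $X_S\cap X_{S'}=\emptyset$, in which case we call $S'$ a partner of $S$. The sum of $z_{S'}$ over the partners of $S$ is at least
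\[
3-z_S-|X_S|(1-z_S).
\]
If some $|X_S|\leq 2$, this exceeds $1$, so $S$ has two partners. Otherwise, since $\sum_Sz_S|X_S|\leq 9$, every $X_S$ has size $3$ and every $S$ has a partner. As $|B|\geq 4$, we again obtain two roundings. All the roundings found in (c) have $\sigma=1$, so none is the negative of another.
\end{proof}

An independent set containing a good set is good. So it is enough to consider $B$ that are \emph{minimal}, meaning that $G(B)\neq 0$ but $G(B')=0$ for every proper subset $B'$. For such $B$, a representative of a nonzero class has no integer entry. Each coordinate therefore embeds $G(B)$ in $\RR/\ZZ$, and $G(B)$ is cyclic. Note also that $|B|\leq 9$.

\begin{prop}\label{large}
If $B$ is minimal and $m=|G(B)|\geq 3$, then $B$ is good.
\end{prop}

\begin{proof}
Among all representatives of nonzero classes, choose $y$ minimizing $\ell=\sum_S|y_S|$. Then $|y_S|\leq\frac12$ for all $S$. If $m\in\{3,4,6\}$, a generator has a representative with all entries $\pm1/m$. In general, the distance from a given entry to $\ZZ$, averaged over the nonzero classes, is $\lfloor m^2/4\rfloor/(m(m-1))$. This equals $3/10$ for $m=5$ and is at most $2/7$ for $m\geq 7$. Since $\ell$ is a multiple of $1/m$, we get
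\begin{equation}\label{norm}
\ell\leq 3 \text{ if } m=3,\qquad \ell\leq\tfrac{13}{5} \text{ if } m=5,\qquad \ell\leq\tfrac{18}{7} \text{ otherwise.}
\end{equation}
These estimates also give $\ell<|B|/2$, so the class of $y$ does not have order $2$. Any two distinct roundings of it will therefore suffice.

Write $r=r(y)$, $\sigma=\sigma(y)$, and $\nu=\nu(y)$. Replacing $y$ by $-y$ if necessary, we may assume $\sigma\geq 0$; note that $\ell=\sigma+2\nu$. If $\sigma$ plus the number of negative entries is at most $3$, we can flip the negative entries and apply Lemma~\ref{criteria}(c). So assume that this quantity is at least $4$. Then $\sigma\leq 2$.

\medskip
\emph{Case $\sigma=2$.} There are at least two negative entries, so $\ell\geq 2+4/m$. By \eqref{norm}, $m$ is not $3$ or $5$, and $\nu\leq 2/7$. The coordinates of $r$ lie in $\{0,1,2\}$. If $r=2e_T$ for some $T$, apply Lemma~\ref{criteria}(b) to $y/2$. Otherwise at most three coordinates equal $2$. Put
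\[
\delta_S=\#\{i\in S\mid r_i=0\}+\#\{i\notin S\mid r_i=2\},
\]
so that $\sum_Sy_S\delta_S=0$. We have $\delta_S\leq 7$. Equality requires $r$ to have three twos, two ones, and four zeros, with $S$ the set of zeros, so it holds for at most one $S$. Hence $\sum_{y_S>0}y_S\delta_S<7\nu$, and the positive entries with $\delta_S=0$ sum to more than $2+\nu-7\nu\geq\nu$.

Flipping any one of these entries gives a rounding, so we are done if there are two. If there is only one, it exceeds $\nu$, and Lemma~\ref{criteria}(b) applies after flipping it.

\medskip
\emph{Case $\sigma=1$.} Lemma~\ref{criteria}(b) applies unless $\ell=3$. In that event $m=3$, and $y$ has six entries $\frac13$ and three entries $-\frac13$. Consider the $18$ vectors $z$ obtained by flipping one entry of each sign, and the $15$ obtained by flipping two positive entries. Such a $z$ is a rounding unless some vertex $i$ \emph{rejects} it, meaning that $r(z)_i\notin\{0,\sigma(z)\}$.

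This condition is unchanged if the family of members of $B$ containing $i$ is replaced by its complement in $B$. To count rejections by $i$, we may therefore assume $r_i\leq 0$. If $r_i=-1$, the family consists of the three members with negative entries, and $i$ rejects nothing. If $r_i=0$, the family has $t$ members of each sign for some $t\leq 3$, and $i$ rejects $t(3-t)+\binom t2\leq 3$ vectors. So at least $33-27=6$ roundings remain.

\medskip
\emph{Case $\sigma=0$.} Here $\nu=\ell/2$ is a multiple of $1/m$, so \eqref{norm} gives $\nu\leq 4/3$. Thus $r=e_P-e_N$ for disjoint sets $P$ and $N$ of the same size $h$, where $1\leq h\leq 4$. Put
\[
a_S=\sgn(y_S)\big(|S\cap P|-|S\cap N|\big),
\]
so that $a_S\leq h$ and $\sum_S|y_S|a_S=2h$. If $a_S=h$, flipping $y_S$ gives a rounding. Let $\eta$ be the sum of $|y_S|$ over these $S$; we are done if $\eta>\frac12$. Since $2h\leq(h-1)\frac83+\eta$, we may assume that $h=4$ and $\eta\leq\frac12$.

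Let $\theta$ be the sum of $|y_S|$ over the $S$ with $a_S\leq 2$. Then $8\leq 6\nu+\eta-\theta$. Hence the $|y_S|$ with $a_S=3$ sum to $2\nu-\eta-\theta\geq 8-4\nu-2\eta\geq\frac53$, and those of either given sign sum to at least $\nu-\eta-\theta\geq 8-5\nu-2\eta>0$. So at least four members of $B$ have $a_S=3$, and both signs occur among them.

Each such $S$ consists of three vertices of $P$ (if $y_S>0$) or of $N$ (if $y_S<0$), together with the unique vertex outside $P\cup N$ when $k=4$. If $S\neq S'$ are two of them with positive entries and $S''$ is one with a negative entry, then $e_S+e_{S'}-e_{S''}-r$ is a $0/1$ vector. The same holds, up to sign, with positive and negative interchanged. So flipping any three of these entries that do not all have the same sign gives a rounding, and there are at least two ways to do this.
\end{proof}

For groups of order $2$ we use the symmetric bilinear form
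\[
\langle x,x'\rangle=x\cdot x'-\frac{k-2}{k^2}\Big(\sum_ix_i\Big)\Big(\sum_ix'_i\Big),
\]
which is the form of the root system $\mathsf T_{2,k,n-k}$ (see \cite{BLS}). We need only the facts that $\langle e_S,e_T\rangle=|S\cap T|-k+2$ and that $\langle x,x\rangle$ is an even integer for $x\in L$.

\begin{prop}\label{two}
If $B$ is minimal and $|G(B)|=2$, then $B$ is good.
\end{prop}

\begin{proof}
The nonzero class is represented by $(\frac12,\dots,\frac12)$, so $|B|$ is even. By Lemma~\ref{criteria}(c) we may assume $|B|=8$. For $I\subset B$, put
\[
r_I=\frac12\sum_{S\in B}e_S-\sum_{S\in I}e_S,\qquad f(I)=\frac12\langle r_I,r_I\rangle\in\ZZ.
\]
The vector $r_I$ is a nonzero integer vector with nine coordinates summing to $k(4-|I|)$. Minimizing $r_I\cdot r_I$ subject to this gives the following bounds.
\begin{itemize}
\item If $|I|=4$, then $f(I)\geq 1$, with equality only if $r_I$ has the form $e_i-e_j$.
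\item If $|I|=3$, then $f(I)\geq 1$, with equality only if $r_I$ has the form $e_T$.
\item If $|I|\in\{1,2\}$, then $f(I)\geq 0$.
\item The value $a=f(\emptyset)$ is at least $-1$.
\end{itemize}
Expanding the form, we also find that
\begin{equation}\label{neighbors}
\sum_{S\in B}f(I\mathbin{\triangle}\{S\})=4f(I)+8
\qquad\text{and}\qquad
\langle e_S,e_T\rangle=f(\{S,T\})-f(\{S\})-f(\{T\})+a \quad (S\neq T).
\end{equation}

Suppose that $B$ is not good. Then $f\geq 2$ on all $4$-subsets by Lemma~\ref{criteria}(a), and $f=1$ on at most one triple. We apply the first identity in \eqref{neighbors} three times. A pair with $f=0$ would give $8\geq 1+5\cdot 2$, so $f\geq 1$ on pairs. A triple with $f=1$ would then give $12\geq 3+5\cdot 2$, so $f\geq 2$ on triples. Finally, if $f(\{S,T\})=1$, then the six triples containing $S$ and $T$ already contribute $12$, so
\begin{equation}\label{zero}
f(\{S\})=f(\{T\})=0.
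\end{equation}
Averaging the same identity over subsets of a given size shows that the mean values of $f$ on singletons, pairs, and triples are
\[
\frac{a+2}{2},\qquad \frac{a+12}{7},\qquad \frac{30-a}{14}.
\]
In particular $a\leq 2$.

We claim that $B$ has six members that are pairwise orthogonal for $\langle\cdot,\cdot\rangle$. If no pair has $f=1$, the mean on pairs forces $a=2$ and $f=2$ on every pair. By \eqref{neighbors}, $f=2$ on every singleton as well, and all eight members are pairwise orthogonal.

Otherwise the set $Z=\{S\in B\mid f(\{S\})=0\}$ is nonempty. For $S\in Z$, the values of $f$ on the seven pairs containing $S$ sum to $8-a$. So each is at most $2-a$, and at least $6+a$ of them equal $1$. By \eqref{zero}, $|Z|\geq 7+a$. The values on singletons sum to $4a+8>0$, so $|Z|\leq 7$. If $|Z|=7$, the remaining member $T$ has $f(\{T\})=4a+8$, and \eqref{neighbors} at $I=\{T\}$ gives $15a+40\leq 7(2-a)$, contrary to $a\geq -1$. Hence $|Z|=6$, $a=-1$, and $f=1$ on every pair in $Z$. By \eqref{neighbors}, the members of $Z$ are pairwise orthogonal. This proves the claim.

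These six hyperedges satisfy $|S\cap T|\equiv k\pmod 2$ for all $S$ and $T$, equal or not. So the sums of an even number of their indicator vectors form a self-orthogonal subspace of $\FF_2^9$, which has dimension at most $4$. The even subsets of a $6$-set form a space of dimension $5$, so some nonempty even subset $B'$ has sum zero modulo $2$. Then $\frac12\sum_{S\in B'}e_S\in L$, so $G(B')\neq 0$. This contradicts the minimality of $B$.
\end{proof}

We can now drop the standing assumption on $n$ and $k$.

\begin{thm}\label{nine}
If $n\leq 9$ or $\min(k,n-k)\leq 2$, then the set of degree sequences of $k$-uniform hypergraphs on $n$ vertices is the intersection of a lattice and a convex polytope.
\end{thm}

\begin{proof}
By Lemma~\ref{monotone} we may assume $k\leq n/2$. The case $k=1$ is trivial, and the case $k=2$ is the theorem on graphs~\cite{ErdosGallai,Koren} stated in the introduction. Otherwise $k\in\{3,4\}$ and $n\leq 9$, and by Lemma~\ref{monotone} it suffices to treat $n=9$. Propositions~\ref{large} and~\ref{two} show that every independent set $B$ with $G(B)\neq 0$ is good, so Lemma~\ref{exchange} completes the proof.
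\end{proof}

Theorems~\ref{main} and~\ref{nine} together decide every pair $(n,k)$ other than the seven listed in the introduction and their complements. For instance, when $k\geq 11$, holes exist if and only if $n\geq k+3$. When $k=3$, they first appear at some $n$ with $10\leq n\leq 14$, and we do not know which.

\end{document}
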